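# Ce intermetallic lattices: a rigorous band classification and structure effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a paramagnetic band calculation classifies the exact ground state of a Ce Anderson lattice as itinerant, intermediate valence or local moment. The resolution is of the order of the hybridization width, uniformly in volume and bandwidth, and this order is optimal. We also show that a mean-field spin moment can give the wrong class, and that crystal structure alone can change the class.

## I. Introduction

The 4f level of Ce lies close to the Fermi energy. Depending on the compound, the 4f shell holds a local moment, fluctuates between two configurations, or is occupied only through admixture in the ligand bands. Since the many-body problem is hard, one would like to read the regime from a band calculation.

Vildosola and Llois [1] proposed to use the LDA spin moment of Ce. From nine compounds they associated zero moment with itinerant behavior, moments below $0.5\mu_B$ with intermediate valence, and larger ones with magnetism. Herper *et al.* [2] later used the hybridization function, evaluated for 366 data sets. Both criteria rest on comparison with experiment, and neither has an error bound.

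For a single Ce impurity with $N$ orbitals the answer is known. Scaling theory [3] and the Bethe ansatz [4] show that the valence is controlled by a renormalized level, shifted by $(N-1)$ times a logarithmically large hybridization energy. For the lattice, the crossover has been studied with Hubbard-I type decouplings [5], projector renormalization [6] and dynamical mean-field theory [7]. These are approximations in finite dimension. Exact lattice ground states are known on special parameter surfaces [8]. We know of no earlier proof that locates the crossover in a general lattice.

We have two goals. The first is a band criterion that provably holds for the interacting lattice, with any finite-range band structure and in any dimension. The second is to use it to separate chemical from structural effects. We find that the impurity value of the level shift can be wrong by a factor of two in a lattice.

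Section II defines the model. Its first part establishes the criterion and its second part treats the environment. Section III gives the conclusions, and the Appendix constructs the trial state used in the proof.

## II. Electronic structure of the Ce lattice

Take a torus of $\ell^d$ cells containing $L$ Ce sites, each with $N\ge2$ spin-orbitals $f_{im}$. Energies are measured from the chemical potential. The Hamiltonian is

$$
\mathcal H=c^\dagger hc+c^\dagger Vf+f^\dagger V^\dagger c+\sum_i(\varepsilon\hat n_i+\mathcal U_i),\qquad \hat n_i=\sum_m f^\dagger_{im}f_{im}. \tag{1}
$$

We make three assumptions.

1. The matrices $h$ and $V$ are translation invariant and of finite range, with $\|V\|\le v$.
2. The on-site interaction $\mathcal U_i$ conserves $\hat n_i$, vanishes for $\hat n_i\le1$, and obeys $\mathcal U_i\ge U\hat n_i(\hat n_i-1)/2$. Here $0<U\le\infty$ and $u=\varepsilon+U/2>0$.
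3. The $f$ orbitals are equivalent. That is, the unitary and antiunitary symmetries of $(h,V)$ that permute the Ce shells act transitively on them, and those fixing a site leave only scalar Hermitian $N\times N$ matrices invariant.

The last assumption covers a Kramers doublet on equivalent sites of any time-reversal invariant crystal, a cubic $\Gamma_8$ quartet, and the usual $SU(N)$ models.

Let $\rho$ be the smallest number such that every energy interval $I$ with $|I|\ge v$ contains at most $\rho|I|NL$ eigenvalues of $h$. Define the hybridization width

$$
\Gamma=v^2(\rho+1/u).
$$

For Ce, $u$ is on the eV scale of the conduction bands. **The constants in $C$ and $O(\cdot)$ depend only on $N$, $d$, the number of orbitals per cell and the hopping range.** They do not depend on $\ell$ or on any energy parameter.

The band calculation is the diagonalization of

$$
H(q,x)=\begin{pmatrix}h&\sqrt q\,V\\ \sqrt q\,V^\dagger&x\end{pmatrix},\qquad \frac1N\le q\le1 .
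$$

With $\operatorname{tr}=\operatorname{Tr}/NL$, its hybridization energy per $f$ orbital is

$$
K(q,x)=\tfrac12\big(\operatorname{tr}|H(q,x)|-\operatorname{tr}|h|-|x|\big),\qquad K(x)=K(1,x).
$$

If $E_c$ is the sum of the negative eigenvalues of $h$, the sum of those of $H(q,x)$ is

$$
E_c+NL\,[\min(x,0)-K(q,x)]. \tag{2}
$$

### A. Characterization of Ce lattices through their band hybridization energy

Define the renormalized level

$$
\varepsilon^*=\varepsilon+(N-1)K(0). \tag{3}
$$

For a many-body state let $e=(\langle\mathcal H\rangle-E_c)/L$, and let $e_0$ be the minimum of $e$. Let $n$ be the site-averaged probability of the $f^1$ configuration. Let $n_2$ be the number per site of $f$ electrons in multiply occupied shells, so that the 4f count is $n+n_2$.

**Theorem.** *(i) The exact ground-state energy is*

$$
e_0=\begin{cases}-NK(\varepsilon^*)+O(\Gamma),&\varepsilon^*\ge0,\\ \varepsilon-K(\varepsilon^*)+O(\Gamma),&\varepsilon^*\le0.\end{cases}
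$$

*(ii) Every state with $e\le e_0+\Gamma$ has $n_2\le C\Gamma/u$ and*

$$
n\le C\,\Gamma/\varepsilon^*\ \text{ if }\varepsilon^*>0,\qquad 1-n\le C\,\Gamma/|\varepsilon^*|\ \text{ if }\varepsilon^*<0 .
$$

*(iii) Suppose that, for some $\kappa,D>0$, one has $K(x)-K(2x)\ge\kappa\Gamma$ whenever $\Gamma/\kappa\le|x|\le D$. Then there is a constant $c>0$, depending also on $\kappa$, such that the same states obey*

$$
\min(n,1-n)\ge\frac{c\,\Gamma}{\Gamma+|\varepsilon^*|}\qquad\text{if }\ \Gamma+|\varepsilon^*|\le cD .
$$

The hypothesis of (iii) concerns only the bands, and we verify it for the standard metallic lattice in Sec. II B. For $\Gamma\ll u,D$ the classification is:

$$
\begin{array}{lll}
\text{Itinerant }(n\approx0)&\text{if}&\varepsilon^*\gg\Gamma,\\[2pt]
\text{Intermediate valence}&\text{if}&|\varepsilon^*|\lesssim\Gamma\ \text{ and (iii) applies},\\[2pt]
\text{Local moment }(n\approx1)&\text{if}&\varepsilon^*\ll-\Gamma.
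\end{array}
$$

Here itinerant means that the 4f charge is only a small admixture in the occupied bands. For a doublet, $n$ is exactly the squared local moment $\langle(\hat n_\uparrow-\hat n_\downarrow)^2\rangle$, averaged over sites.

Part (iii) shows that the valence bounds in (ii) and the width of the intermediate window have optimal order. The shift in Eq. (3) can exceed that width by an arbitrarily large factor.

Because $e\le e_0+\Gamma$ is allowed, the classification survives any perturbation of norm at most $\Gamma L/2$, such as weak crystal fields or disorder. It also holds at temperatures below $\Gamma/C$, since the entropy per site is bounded.

The shift can be read from a paramagnetic partial density of states.

**Corollary.** *Choose $x$ so that the negative-energy states of $H(1,x)$ hold between $1/2$ and $3/2$ $f$ electrons per Ce. Let $A(E)$ be the $f$-projected density of states of $H(1,x)$, normalized to one. Then*

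$$
\varepsilon^*=\varepsilon+(N-1)\int_{-\infty}^0|E|\,A(E)\,dE+O(\Gamma).
$$

The proof has three ingredients: band estimates, a lower bound on the energy, and a matching upper bound.

#### Band estimates

Let $|\alpha\rangle=(\chi_\alpha,\phi_\alpha)$ be the normalized eigenvectors of $H(q,x)$, with energies $E_\alpha$ and $f$ weights $z_\alpha=\|\phi_\alpha\|^2$. A primed sum is divided by $NL$, so that $\sum'z_\alpha=1$. We set $\operatorname{sgn}0=0$.

**Lemma 1.** *(a) For every $\Lambda>0$, $\sum'_{|E_\alpha-x|\ge\Lambda}z_\alpha\le4\Gamma/\Lambda$.*

*(b) On each half-line $K(x)$ is nonincreasing in $|x|$, and $|K'(x)|\le\min(1,4\Gamma/|x|)\le5\Gamma/(\Gamma+|x|)$ almost everywhere.*

*(c) With $J=\frac12\sum'\operatorname{sgn}(E_\alpha)(E_\alpha-x)z_\alpha$, one has $K(q,x)=J+O(\Gamma)=qK(x)+O(\Gamma)$.*

*Proof.* (a) Let $\mathsf N_h(E)$ and $\mathsf N_H(E)$ count the eigenvalues $\le E$ per $f$ orbital. For $E<x$, the Schur complement of the $f$ block of $H-E$ is $h-E-qVV^\dagger/(x-E)$. Hence

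$$
\mathsf N_h(E)\le\mathsf N_H(E)\le\mathsf N_h\big(E+v^2/(x-E)\big).
$$

Since $\Lambda+v^2/\Lambda\ge v$, at most $\rho(\Lambda+v^2/\Lambda)$ eigenvalues per $f$ orbital have $\Lambda\le x-E_\alpha<2\Lambda$. The equation $(E_\alpha-x)\phi_\alpha=\sqrt qV^\dagger\chi_\alpha$ gives $z_\alpha\le v^2/(v^2+\Lambda^2)$ for each of them. Their total weight is therefore at most $\rho v^2/\Lambda$. The same holds above $x$. Summing over $\Lambda,2\Lambda,\dots$ gives (a).

(b) The Hellmann–Feynman formula gives $K'=\frac12\sum'z_\alpha(\operatorname{sgn}E_\alpha-\operatorname{sgn}x)$. Only states with $|E_\alpha-x|\ge|x|$ contribute, and (a) applies.

(c) Let $|k\rangle$ be the eigenvectors of $h$, with energies $\epsilon_k$ and signs $s_k=\pm1$. Since $\langle k|H|k\rangle=\epsilon_k$,

$$
K(q,x)=J+T-\tfrac12{\sum}'(|x|-x\operatorname{sgn}E_\alpha)z_\alpha,\qquad
T={\sum_{s_kE_\alpha<0}}'|E_\alpha|\,|\langle k|\alpha\rangle|^2 .
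$$

The subtracted term lies in $[0,4\Gamma]$ by (a). For the pairs $(k,\alpha)$ in $T$, the eigenvalue equation gives

$$
|\langle k|\alpha\rangle|\le\frac{|\langle k|V\phi_\alpha\rangle|}{|\epsilon_k|+|E_\alpha|}.
$$

The squared numerators sum to at most $v^2$ over $\alpha$, and to at most $v^2z_\alpha$ over $k$. Also $\operatorname{tr}(|h|+\Lambda)^{-2}\le C\rho/\Lambda$ for $\Lambda\ge v$. We split $T$ into three parts.

- States with $|E_\alpha|<v$ give at most $v\sum'_k\min(1,v^2/\epsilon_k^2)\le C\Gamma$.
- States with $|E_\alpha|\ge v$ and $|E_\alpha-x|\ge v$ give at most $v$ times their total $f$ weight, hence at most $4\Gamma$.
- The rest have $\Lambda\le|E_\alpha|\le3\Lambda$ with $\Lambda=\max(v,|x|-v)$. They give at most $3\Lambda v^2\operatorname{tr}(|h|+\Lambda)^{-2}\le C\Gamma$.

Thus $K=J+O(\Gamma)$. Finally $q\,\partial_qE_\alpha=(E_\alpha-x)z_\alpha$, so $J=q\,\partial_qK$ almost everywhere. It follows that $\partial_q(K/q)=O(\Gamma)$, and we integrate from $q$ to 1. ∎

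#### Energy bounds

Let $|0\rangle$ and $|m\rangle$ be the empty and singly occupied states of a shell. Let $X_{im}=|0\rangle\langle m|$ be the fermionic Hubbard operators. They anticommute with one another, and

$$
\{X_{im},X^\dagger_{i'm'}\}=\delta_{ii'}\big(\delta_{mm'}|0\rangle\langle0|+|m'\rangle\langle m|\big). \tag{4}
$$

Given $n$, put $q=1-n+n/N$ and $\psi=(c,X/\sqrt q)$. Let $P_i=\sum_mX^\dagger_{im}X_{im}$ be the $f^1$ projector. For every $x$,

$$
\mathcal H':=c^\dagger hc+(c^\dagger VX+\text{h.c.})+\varepsilon\sum_iP_i
=\sum_\alpha E_\alpha\psi_\alpha^\dagger\psi_\alpha+\Big(\varepsilon-\frac xq\Big)\sum_iP_i, \tag{5}
$$

where $\psi_\alpha$ is the component of $\psi$ along $|\alpha\rangle$. Define

$$
F(n,x)=(\varepsilon-x/q)\,n+N\min(x,0)-NK(q,x).
$$

The factor $q$ is familiar from approximate treatments [5,6]. The next lemma adapts an anticommutator bound known for the kinetic energy of the $t$–$J$ model [9].

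**Lemma 2.** *For every state and every $x$, $\ e\ge F(n,x)+\frac12un_2-2Nv^2/u$.*

*Proof.* Write $f_{im}=X_{im}+Z_{im}$. Then $\sum_mZ^\dagger_{im}Z_{im}$ equals $\hat n_i$ on multiply occupied states and vanishes otherwise. Assumption 2 gives

$$
\varepsilon\hat n_i+\mathcal U_i\ge\varepsilon P_i+u\sum_mZ^\dagger_{im}Z_{im}.
$$

Since $\|(V^\dagger c)_{im}\|\le v$, completing a square gives

$$
Z_{im}^\dagger(V^\dagger c)_{im}+\text{h.c.}\ge-\tfrac u2Z^\dagger_{im}Z_{im}-2v^2/u .
$$

It remains to bound $\langle\mathcal H'\rangle$. Averaging the state over the symmetries changes neither this number nor $n$. After averaging, the mean of Eq. (4) is a multiple of the identity not exceeding $q$. Hence

$$
0\le\langle\psi_\alpha^\dagger\psi_\alpha\rangle\le\langle\{\psi_\alpha,\psi^\dagger_\alpha\}\rangle\le1 .
$$

Equations (5) and (2) now give $\langle\mathcal H'\rangle\ge E_c+LF(n,x)$. ∎

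The main step is that this bound is attained up to $O(\Gamma)$, although the $\psi_\alpha$ are not canonical fermions.

**Lemma 3.** *There is a constant $M\ge1$ such that, for every $0<\lambda\le1/2$, the bound $e_0\le F(n,x)+C\Gamma$ holds both for $(n,x)=(\lambda,M\Gamma/\lambda)$ and for $(n,x)=(1-\lambda,-M\Gamma/\lambda)$.*

The proof is in the Appendix.

#### Proof of the Theorem

For $y\ge0$ put

$$
\mathcal E_+(y)=-NK(y),\quad \mathcal E_-(y)=\varepsilon-K(-y),\quad m_+=n,\quad m_-=1-n .
$$

Lemma 1(c) and $Nq=N-(N-1)n$ give

$$
\begin{aligned}
F(n,y)&=\mathcal E_+(y)+m_+\big[\varepsilon+(N-1)K(y)-y/q\big]+O(\Gamma),\\
F(n,-y)&=\mathcal E_-(y)+m_-\big[-\varepsilon-(N-1)K(-y)-Ny/q\big]+O(\Gamma).
\end{aligned}
$$

Because $0\le K(0)-K(\pm y)\le y$, the brackets lie in $[\pm\varepsilon^*-N^2y,\ \pm\varepsilon^*]$.

Apply Lemma 3 with $\lambda=M\Gamma/y_0$, where $y_0=|\varepsilon^*|+2M\Gamma$. Since $\lambda|\varepsilon^*|\le M\Gamma$, it gives $e_0\le\mathcal E_\pm(y_0)+C\Gamma$. Apply Lemma 2 to a state with $e\le e_0+\Gamma$. For both signs and all $y\ge0$ we obtain

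$$
\mathcal E_\pm(y)+m_\pm(\pm\varepsilon^*-N^2y)+\tfrac12un_2-C\Gamma\ \le\ e_0\ \le\ \mathcal E_\pm(y_0)+C\Gamma. \tag{6}
$$

Choose the sign of $\varepsilon^*$ and $y=|\varepsilon^*|/2N^2$. The ratio $(\Gamma+y_0)/(\Gamma+y)$ is bounded, so by Lemma 1(b) the function $\mathcal E_\pm$ varies by $O(\Gamma)$ on $[y,y_0]$. This interval contains $|\varepsilon^*|$. Equation (6) then yields (i), and also $m_\pm|\varepsilon^*|+un_2\le C\Gamma$, which is (ii).

For (iii) take either sign and $y=2^k(y_0+\Gamma/\kappa)$. If $y\le D$, the hypothesis gives $\mathcal E_\pm(y)-\mathcal E_\pm(y_0)\ge k\kappa\Gamma$. Equation (6) becomes

$$
m_\pm(|\varepsilon^*|+N^2y)\ge(k\kappa-C)\Gamma .
$$

Fix $k$ with $k\kappa-C\ge1$, and then take $c$ small enough. ∎

*Proof of the Corollary.* The occupied and the empty $f$ weights are both at least $1/2N$, so Lemma 1(a) gives $|x|\le8N\Gamma$. Parts (b) and (c) give $K(0)=\frac12\int|E|A\,dE+O(\Gamma)$. Now use $\int EA\,dE=x$. ∎

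### B. Dependence of the class on crystalline and chemical environment

At $x=0$ we have $q\,\partial_qK=\frac12\sum'|E_\alpha|z_\alpha\ge0$. Scaling up the hybridization therefore raises $\varepsilon^*$, in agreement with the chemical trend found in Ref. [1].

To isolate the role of structure, take a simple cubic ligand lattice with $N$ copies of the band

$$
\epsilon_k=-2t(\cos k_x+\cos k_y+\cos k_z).
$$

Its density of states $g(E)$ is bounded, and is smooth and positive for $|E|<2t$. Each Ce hybridizes with one ligand site, with amplitude $v$. We set $U=t$, and take first $\ell\to\infty$ and then $v/t\to0$. Put

$$
\Delta=g(0)v^2,\qquad K_1=\Delta\ln(t/v).
$$

For $|\varepsilon|\le t/4$, $\Gamma$ is of order $\Delta$, so that $K_1\gg\Gamma$. For fixed $s>0$,

$$
\int g(E)\big(\sqrt{E^2+sv^2}-|E|\big)dE=sK_1+O(\Gamma). \tag{7}
$$

**Ce on every site.** Equation (7) with $s=4$ gives $K(0)=2K_1+O(\Gamma)=\Delta\ln(t/\Delta)+O(\Gamma)$. This is the impurity value [3].

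The function $K$ is even. For $x>0$, counting levels as in Lemma 1(a) gives

$$
K(x)=\int_0^\infty ds\int_{-s}^{-s+v^2/(x+s)}g(E)\,dE . \tag{8}
$$

Differentiating and keeping only $s\le x$, we find $-K'(x)\ge(v^2/2x)\min_{|E|\le t}g(E)$ for $v^2/t\le x\le t$. Part (iii) thus applies with $D=t/2$. In this lattice $\min(n,1-n)$ is bounded above and below by multiples of $\Gamma/(\Gamma+|\varepsilon^*|)$, as long as $\Gamma+|\varepsilon^*|\le cD$.

**Ce on one checkerboard sublattice.** Each $f$ Bloch state couples with amplitude $v/\sqrt2$ to two states of energies $\pm\epsilon_k$. The eigenvalues are $0$ and $\pm\sqrt{\epsilon_k^2+v^2}$, so $K(0)=K_1+O(\Gamma)$.

The flat band of this depleted lattice is known to affect magnetism and Kondo screening [10]. The Theorem shows that the same geometry halves the shift of the valence crossover.

**Ce on alternate planes.** The two coupled energies are now $a\pm b$, with $a=-2t(\cos k_x+\cos k_y)$ and $b=-2t\cos k_z$. Either coupling alone gains the energy $w(a\pm b)$, where

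$$
w(E)=\tfrac12\big(\sqrt{E^2+2v^2}-|E|\big)\le v^2/2|E| .
$$

By the variational principle, the true gain is at least the larger of the two. This equals their sum minus the smaller one.

The smaller one is at most $v^2/[2(|a|+|b|)]\le v^2/(4\sqrt{|ab|})$, whose zone average is $O(v^2/t)$. Equation (7) gives $K(0)\ge2K_1-O(\Gamma)$.

Table I compares the three arrangements. The last two have the same Ce concentration, ligand band, chemical potential, $\varepsilon$, $U$ and bare local hybridization function $\pi v^2g(E)$. Yet they belong to opposite classes. No criterion based only on those data can therefore be valid for all lattices. This does not exclude descriptors dressed by the other Ce sites, such as that of Ref. [2].

**Table I.** Exact classification at $\varepsilon=-\frac32(N-1)K_1$ as $v/t\to0$.

| Arrangement of Ce | $K(0)/K_1$ | Limit of $n$ | Class |
|---|---|---|---|
| Every site | 2 | 0 | itinerant |
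| Checkerboard | 1 | 1 | local moment |
| Alternate planes | at least 2 | 0 | itinerant |

**Comparison with the spin moment.** Within model (1), the analogue of a spin-polarized band calculation is the Stoner approximation. It minimizes the energy over translation-invariant collinear Slater determinants.

Take Ce on every site, $N=2$, $\mathcal U_i=t\,\hat n_{i\uparrow}\hat n_{i\downarrow}$ and $\varepsilon=-K_1$. Then $\varepsilon^*=K_1+O(\Gamma)$, so the exact squared local moment tends to zero. We show that the Stoner moment tends to $1\mu_B$.

Let $\nu_s$ be the $f$ occupation of spin $s$. The Stoner energy is $e_\uparrow+e_\downarrow+t\nu_\uparrow\nu_\downarrow$, and Eq. (2) gives

$$
e_s\ge(\varepsilon-x)\nu_s-K(x)\qquad\text{for all }x\ge0. \tag{9}
$$

The best determinant with $\nu_\downarrow=0$ has energy $\varepsilon-K(\varepsilon)$, which is $-3K_1+o(K_1)$ by Lemma 1(b). Equation (9) at $x=0$ then shows that a minimizer has $t\nu_\uparrow\nu_\downarrow\le CK_1$.

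In Eq. (8) only $s\le7t$ contributes, and $g(E)\le g(0)+C|E|/t^2$. Hence $K(x)\le\Delta\ln(1+7t/x)+C\Gamma$ for $x\ge\Gamma$. Choosing $x=\Gamma/\nu_s$ in Eq. (9), with $x\to\infty$ if $\nu_s=0$, we obtain

$$
e_\uparrow+e_\downarrow\ge-K_1(\nu_\uparrow+\nu_\downarrow)-\Delta\ln\frac{CtK_1}{\Gamma^2}-C\Gamma
=-K_1(\nu_\uparrow+\nu_\downarrow+2)-o(K_1).
$$

Thus $\nu_\uparrow+\nu_\downarrow\ge1-o(1)$ while $\nu_\uparrow\nu_\downarrow\to0$, and so $|\nu_\uparrow-\nu_\downarrow|\to1$. Any fixed threshold below $1\mu_B$ on the Stoner moment calls this lattice magnetic, although its exact 4f shell is asymptotically empty.

## III. Conclusions

One band quantity, the renormalized level of Eq. (3), determines the valence regime of the interacting lattice. It follows from the bare level and the first moment of the occupied 4f density of states. The criterion replaces the empirical threshold of Ref. [1] by bounds of optimal order. It also extends the impurity result [3,4] to lattices, where the level shift depends on the arrangement of the Ce atoms.

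The result has the following limits.

- It concerns model (1), whose parameters must be supplied. The constants have not been evaluated, and we make no numerical assignment of real compounds.
- The level $\varepsilon$ is measured from the true chemical potential. At fixed electron number that potential adjusts, and the Theorem says that intermediate valence pins it to $|\varepsilon^*|=O(\Gamma)$.
- Whether formed moments order or are Kondo screened is not decided at this energy resolution.

## Appendix: Proof of Lemma 3

We work in the subspace $\hat n_i\le1$, where $\mathcal H$ and $\mathcal H'$ have the same expectations. We remove excitations one energy shell at a time by swapping them into auxiliary fermions, as in ancilla cooling schemes. Shell-by-shell rotations with Hubbard operators appear in Ref. [6], with a factorization approximation. Here the shells are taken in increasing distance from the $f$ level and every error is bounded.

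All states below commute with fermion parity. Constants in steps 1–5 do not depend on $M\ge1$.

**1. Reduction to counting excitations.** Let

$$
\sigma=(1-n)|0\rangle\langle0|+\frac nN\sum_m|m\rangle\langle m|\ \ge\ \frac\lambda N .
$$

By Eq. (4), $\{\psi_a,\psi_b^\dagger\}=\delta_{ab}+Y_{ab}$, where $Y$ is supported on the $f$ orbitals and is diagonal in the site.

Expand $Y=\sum_pY^p$ in a fixed basis $\tau^p$ of Hermitian $N\times N$ matrices, so that $Y^p$ has blocks $y_i^p\tau^p$. Each $y_i^p$ is an even Hermitian operator at site $i$, with norm at most $C$ and zero mean in $\sigma$.

Define the matrices $G^+_{ab}=\langle\psi_b^\dagger\psi_a\rangle$ and $G^-_{ab}=\langle\psi_a\psi_b^\dagger\rangle$. They satisfy $0\le G^\pm\le C$. If every Ce site has reduced state $\sigma$, then $G^++G^-=1$, and Eq. (5) gives

$$
e=F(n,x)+\frac1L\sum_\alpha|E_\alpha|\,\langle\alpha|G^\pm|\alpha\rangle, \tag{A1}
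$$

with the sign $+$ for $E_\alpha\ge0$ and $-$ otherwise. We construct such a state in which the last term is $O(\Gamma)$.

**2. Shells.** Let $Q_*$ be the spectral projector of $H(q,x)$ on $|E-x|<|x|$. These energies have the sign of $x$, and $|E|<2|x|$.

Let $Q_{2k}$ and $Q_{2k+1}$ project on the parts $E\ge0$ and $E<0$ of

$$
2^k|x|\le|E-x|<2^{k+1}|x|,\qquad k=0,1,\dots
$$

Only finitely many of these projectors are nonzero. Write $\mathcal N_j=\operatorname{Tr}Q_jG^\pm$ with the sign used in (A1), and define $\mathcal N_*$ likewise. Put

$$
\delta_j=2^{-j/2}\lambda/M .
$$

On $Q_j$ we have $|E|\le3\Gamma/\delta_j$.

Let $\Pi$ project on the $f$ orbitals, and let $Q_j(i,i')$ be the $f$ blocks of $Q_j$. Lemma 1(a), translation invariance and $Q_j^2=Q_j$ give

$$
\operatorname{Tr}\Pi Q_j\le C\delta_jL,\qquad\|Q_j(i,i')\|\le C\delta_j,\qquad\sum_{i'}\|Q_j(i,i')\|^2\le C\delta_j. \tag{A2}
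$$

**3. Spatial truncation.** We use the uniform monotonicity theorem [11]. For a semialgebraic family of real functions of one variable, there is a number $m$ such that each member is continuous and monotone on the intervals left after deleting at most $m$ points.

By assumption 1, the real and imaginary parts of the entries of the Bloch matrix $Q_j(k)$ belong to one such family in the variable $\tan(k_1/2)$. Its parameters are the Fourier coefficients of $H$ in $k_1$ and the ends of the spectral intervals. The entries are bounded by one, so their variation in $k_1$ is at most $C$.

Let $Q_j(\mathbf r)$ be the real-space kernel and $\|\cdot\|_2$ the Hilbert–Schmidt norm. The variation bound and Parseval's identity give, for $\vartheta=2\pi a/\ell$ with integer $a\ge0$,

$$
\sum_{\mathbf r}|e^{i\vartheta r_1}-1|^2\,\|Q_j(\mathbf r)\|_2^2\le C\vartheta .
$$

Average this over $0\le a<\lceil\ell/r\rceil$. For $r\le|r_1|\le\ell/2$ the geometric sum $|\sum_ae^{i\vartheta r_1}|$ is at most $\ell/2r$, so the first factor has average at least one. Treating all directions alike,

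$$
\sum_{|\mathbf r|_\infty\ge r}\|Q_j(\mathbf r)\|_2^2\le C/r .
$$

Let $R_j$ be the least power of two with $R_j\ge\delta_j^{-4}$. Cut $\{0,\dots,\ell-1\}^d$ along the grid of spacing $R_j$, and call the pieces cubes. These partitions are nested. Let $B_j$ be $Q_j$ with all elements between different cubes deleted.

A displacement $\mathbf r$ leaves its cube for at most a fraction $C|\mathbf r|_\infty/R_j$ of the starting cells. Splitting the sum at $r=R_j^{1/2}$ gives the first of the bounds

$$
\|B_j-Q_j\|_2^2\le C\delta_j^2L,\qquad (B_j^2)_{aa}\le C\delta_j\ \text{ for each }f\text{ orbital }a. \tag{A3}
$$

The second follows from $0\le B_j\le1$ and (A2).

**4. The construction.** Start with every Ce site independently in the state $\sigma$. Take all conduction orbitals empty if $x>0$, and all filled if $x<0$. Initially $\mathcal N_*\le C\lambda L$. For $j=0,1,\dots$, up to the last nonzero shell, perform two operations.

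*Swap.* Add a fresh canonical fermion $\eta_a$ for each orbital $a$. These are all empty for even $j$ and all filled for odd $j$. Apply $e^{sS}$, with $s$ running from $0$ to $\pi/2$ and

$$
S=\psi^\dagger B_j\eta-\eta^\dagger B_j\psi .
$$

Then discard the $\eta$.

By (A3), $\|(B_j\eta)_{im}\|\le C\sqrt{\delta_j}$. Only the terms of $S$ containing site $i$ fail to commute with an even operator $O_i$ at that site. In the Heisenberg picture, therefore,

$$
\|O_i(s)-O_i\|\le C\sqrt{\delta_j}\,\|O_i\|. \tag{A4}
$$

Suppose that site $i$ was in the state $\sigma$ before the swap, and call its new state $\sigma_i'$. Apply (A4) to the projector on a unit vector $\xi$ of definite parity. It shows that $\langle\xi|\sigma_i'|\xi\rangle^{1/2}$ and $\langle\xi|\sigma|\xi\rangle^{1/2}$ differ by at most $C\sqrt{\delta_j}$. Since $\sigma\ge\lambda/N$ and $\delta_j\le\lambda$,

$$
-\theta_j\sigma\le\sigma_i'-\sigma\le\theta_j\sigma,\qquad\theta_j=C_1\sqrt{\delta_j/\lambda}=C_1M^{-1/2}2^{-j/4}.
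$$

Fix $M$ so that $\theta_0\le1/2$.

*Reset.* Independently at each Ce site, with probability $\theta_j$, replace the shell by a fresh one in the state

$$
\tilde\sigma_i=\big[\sigma-(1-\theta_j)\sigma_i'\big]/\theta_j .
$$

This operator has trace one and satisfies $0\le\tilde\sigma_i\le2\sigma$. After the reset, every site is again exactly in the state $\sigma$.

**5. Correlations remain small.** Fix $p$, and let $\gamma=1/(16d)$. We claim that throughout swap $j$, for each $i$,

$$
|\langle y_i^py_{i'}^p\rangle|\le C\delta_j^{\gamma/2}\quad\text{except for at most }C\delta_j^{-1/4}\text{ sites }i'. \tag{A5}
$$

Let $m$ be the largest index with $\delta_m\ge\delta_j^\gamma$, or $m=0$ if there is none. Then $m\le j$ and $\delta_m\le\sqrt2\,\delta_j^\gamma$.

Just before swap $m$, the state is a product over cubes of side $R_{m-1}$, or over sites if $m=0$. Each factor contains at most $C\delta_j^{-1/4}$ Ce sites. The covariance of $y_i^p$ and $y_{i'}^p$ vanishes between different factors.

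By (A4), swap $k$ changes this covariance by at most $C\sqrt{\delta_k}$. Reset $k$ multiplies it by $(1-\theta_k)^2$. It therefore stays below $C\sum_{k\ge m}\sqrt{\delta_k}\le C\delta_j^{\gamma/2}$. The means are $O(\sqrt{\delta_j})$ during swap $j$, which proves (A5).

**6. Effect of a swap.** For a vector $A$ of operators define the seminorm

$$
[\![A]\!]^2=\sum_a\langle A_a^\dagger A_a+A_aA_a^\dagger\rangle .
$$

For a numerical matrix $T$, Eq. (4) gives $[\![T\psi]\!]\le C\|T\|_2$, and $[\![T\eta]\!]=\|T\|_2$. For fixed $p$, the $y_i^p$ commute with each other and with $\eta$. Hence, for numerical matrices $T$ and $T'$,

$$
[\![TY^pT'\eta]\!]^2=\big\langle\|TY^pT'\|_2^2\big\rangle. \tag{A6}
$$

These relations hold at every time $s$.

The exact equations of motion are $\dot\psi=(1+Y)B_j\eta$ and $\dot\eta=-B_j\psi$. We write them as

$$
\dot\psi=Q_j\eta+\zeta,\qquad\dot\eta=-Q_j\psi+\zeta',
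$$

$$
\zeta=YQ_j\eta+(1+Y)(B_j-Q_j)\eta,\qquad\zeta'=-(B_j-Q_j)\psi .
$$

By (A3) and (A6), the terms containing $B_j-Q_j$ have seminorm at most $C\delta_j\sqrt L$. For $l\le j$, Eqs. (A6), (A2) and (A5) give

$$
\begin{aligned}
[\![Q_lY^pQ_j\eta]\!]^2&\le C\sum_{ii'}\|Q_l(i,i')\|\,\|Q_j(i,i')\|\,|\langle y^p_iy^p_{i'}\rangle|\\
&\le CL\big(\delta_l\delta_j^{3/4}+\sqrt{\delta_l\delta_j}\,\delta_j^{\gamma/2}\big)\le CL\,\delta_l\,\delta_j^{\gamma/2}.
\end{aligned}
$$

The first term in the second line comes from the exceptional sites. The other follows from the Cauchy–Schwarz inequality. Thus $[\![Q_l\zeta]\!]$ and $[\![\zeta']\!]$ are at most $C\sqrt{L\delta_l}\,\delta_j^{\gamma/4}$. Equations (A6) and (A2) also give $[\![Q_*\zeta]\!]\le C\sqrt{L\delta_j}$.

On the shell being swapped, the solution is

$$
Q_j\psi(\pi/2)=Q_j\eta(0)+\int_0^{\pi/2}Q_j\big[\zeta(s)\sin s+\zeta'(s)\cos s\big]ds .
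$$

For even $j$ the components of $\eta(0)$ annihilate the state, and for odd $j$ their adjoints do. Whatever its previous value, therefore,

$$
\sqrt{\mathcal N_j}\le C\sqrt{L\delta_j}\,\delta_j^{\gamma/4}\quad\text{just after swap }j.
$$

For $l<j$ we have $Q_l\dot\psi=Q_l\zeta$, so swap $j$ increases $\sqrt{\mathcal N_l}$ by at most $C\sqrt{L\delta_l}\,\delta_j^{\gamma/4}$. Likewise it increases $\sqrt{\mathcal N_*}$ by at most $C\sqrt{L\delta_j}$.

**7. Effect of a reset.** Write $\theta=\theta_j$ and $G=G^\pm$. An odd operator on a replaced shell has zero correlation with operators elsewhere. The reset therefore maps

$$
G\mapsto(1-\theta\Pi)G(1-\theta\Pi)+G' .
$$

Here $G'$ is supported on the $f$ orbitals and is diagonal in the site. Its blocks are $\theta(1-\theta)G(i,i)+\theta\tilde G_i$, where $\tilde G_i$ is the block evaluated in $\tilde\sigma_i$.

For any projector $Q$, the triangle inequality shows that $(\operatorname{Tr}QG)^{1/2}$ increases by at most

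$$
\theta\|G^{1/2}\Pi Q\|_2+(\operatorname{Tr}QG')^{1/2}. \tag{A7}
$$

For $Q=Q_l$ this is at most $C\sqrt{L\delta_l\theta_j}$, by (A2).

For $Q=Q_*$ the relevant matrix counts particles when $n=\lambda$ and holes when $n=1-\lambda$. Since $\sigma_i',\tilde\sigma_i\le2\sigma$, in both cases $\operatorname{Tr}\Pi G\le C\lambda L$ and $\operatorname{Tr}G'\le C\theta_j\lambda L$. Then (A7) is at most $C\sqrt{L\lambda\theta_j}$.

**8. Summation.** Both $\delta_j$ and $\theta_j$ decrease geometrically. Adding the increments from steps 6 and 7, the final state satisfies

$$
\mathcal N_l\le CL\,\delta_l\big(\delta_l^{\gamma/2}+\theta_l\big),\qquad\mathcal N_*\le C\lambda L .
$$

All its Ce sites are in the state $\sigma$, so (A1) applies:

$$
e-F(n,x)\le\frac{2|x|\,\mathcal N_*}{L}+\sum_l\frac{3\Gamma}{\delta_l}\,\frac{\mathcal N_l}{L}
\le CM\Gamma+C\Gamma\sum_l\big(\delta_l^{\gamma/2}+\theta_l\big)\le C\Gamma .
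$$

The last sum is bounded independently of the number of shells, which is why no logarithm of the bandwidth enters the error. ∎
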